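\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}
\def\IP{{\mathbb P}}
\def\IE{{\mathbb E}}
\def\P{{\mathbf P}}
\def\E{{\mathbf E}}
\def\Po{{\mathtt P}_{\omega}}
\def\Eo{{\mathtt E}_{\omega}}
\def\G{{\mathcal G}}
\def\V{{\mathcal V}}
\def\Res{{\mathcal R}}
\def\Cy{{\mathcal C}}
\def\Nb{{\mathcal N}}
\def\x{{\mathbf x}}
\def\y{{\mathbf y}}
\def\z{{\mathbf z}}
\def\w{{\mathbf w}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Spiders in random environment: the critical case, ballisticity without ellipticity, and limit laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
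\maketitle

\begin{abstract}
A spider is a system of $N$ walkers on $\Z$ whose relative positions are confined to a finite set. Let the walkers move in an i.i.d.\ environment $\omega$, put $\rho=(1-\omega_0)/\omega_0$, and let $\kappa>0$ solve $\E[\rho^\kappa]=1$. For uniformly elliptic $\omega$, Gallesco, M\"uller, Popov and Vachkovskaia proved that the speed is positive if $\kappa>N$ and zero if $\kappa<N$, and conjectured that it is zero if $\kappa=N$. We prove the conjecture, and show that the critical spider advances like an explicit constant times $t/\ln t$. We also remove ellipticity. The speed is positive if and only if $\E[\rho^N]<1$, provided that $\E[\rho^{-r}]<\infty$, where $r\in\{0,\dots,N\}$ is determined by the restriction rules. For $N\le2$ we have $r=0$ and the proviso is void. For $N\ge3$ and each $r\geq 1$ there is a spider for which it is necessary. Finally, we prove all the Kesten--Kozlov--Spitzer limit laws for spiders, with index $\kappa/N$.
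\end{abstract}

\section{Introduction and results}

Take two particles on $\Z$, linked so that the second is either on the same site as the first or one step ahead of it. A particle at $k$ jumps to the right at rate $\omega_k$ and to the left at rate $1-\omega_k$, unless the jump would break the link. Here $\omega=(\omega_k)_{k\in\Z}$ is an i.i.d.\ sequence in $(0,1)$, with law $\P$ and expectation $\E$. Put $\rho_k=(1-\omega_k)/\omega_k$ and $\rho=\rho_0$. By a theorem of Solomon \cite{So}, a single particle has positive speed if and only if $\E[\rho]<1$. We will see that the pair has positive speed if and only if $\E[\rho^2]<1$, whatever the law of $\omega_0$. One may guess that the criterion for $N$ linked particles is $\E[\rho^N]<1$. This paper determines to what extent the guess is right.

We use the general model of \cite{GMP,GMPV}. Let $L$ be a finite nonempty subset of $\{\x\in\Z^N:x_1=0\}$, let $\Theta_k$ add $k$ to every coordinate, and put $\V=\bigcup_{k\in\Z}\Theta_kL$. The \emph{spider graph} $\G$ is the subgraph of the lattice $\Z^N$ induced by $\V$. The \emph{spider} with $N$ legs is the Markov process $S(t)=(S_1(t),\dots,S_N(t))$ on $\V$ in which each leg jumps with the rates above, and jumps leading out of $\V$ are suppressed. Our only standing assumption is that $\G$ is connected. We write $\Po^\x,\Eo^\x$ for the quenched law and expectation of the spider started at $\x$, and $\IP,\IE$ for the annealed ones, with a fixed starting point in $L$. The speed is $v=\lim_{t\to\infty}S_1(t)/t$.

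Spiders in a homogeneous medium were studied by Antal, Krapivsky and Mallick \cite{AKM}, and spiders on general graphs by Gallesco, M\"uller and Popov \cite{GMP}. Juh\'asz \cite{J} gave a phenomenological treatment of strings of coupled particles in a disordered medium. Our starting point is the theorem of Gallesco, M\"uller, Popov and Vachkovskaia \cite{GMPV}. They assume that $L$ itself is connected in $\G$, that $\omega$ is uniformly elliptic, and that $\E[\ln\rho]<0$ and $\E[\rho^\kappa]=1$ for some $\kappa>0$. They prove that $v>0$ if $\kappa>N$ and $v=0$ if $\kappa<N$, and they conjecture that $v=0$ for every $L$ if $\kappa=N$.

A spider can also be viewed as a random walk on a strip in the sense of Bolthausen and Goldsheid \cite{BG}. For such walks, Goldsheid \cite{G} and Roitershtein \cite{R} proved laws of large numbers and central limit theorems. The criterion for linear growth in \cite{G}, which includes the borderline case, is in terms of products of random matrices. Dolgopyat and Goldsheid \cite{DG} obtained stable laws when the layers of the strip are i.i.d. These works impose ellipticity conditions on the transitions between layers, which are not available here. Moreover, the layers of a spider are dependent, since they share sites of $\Z$. For biased walk on a percolation ladder, the analogous critical problem was solved by L\"ubbers and Meiners \cite{LM}.

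Without ellipticity the shape of the spider matters, through the following number.

\begin{df}\label{recoil}
The \emph{recoil} $r=r(L)$ is the smallest integer with the following property. From every $\x\in\V$ there is an infinite path in $\G$, along which the legs tend to $+\infty$, whose vertices $\y$ all satisfy $\#\{i:y_i<x_i\}\le r$.
\end{df}

Clearly $0\le r\le N$, and $r=0$ if and only if in every configuration some leg is allowed to step to the right. This is so when the only restriction is an upper bound on the distances between legs. It is also so for every spider with $N\le2$: for $N=2$, connectedness forces the allowed values of $x_2-x_1$ to form an interval with at least two points.

\begin{theo}\label{theo1}
For every spider and every i.i.d.\ environment in $(0,1)$, the speed $v$ exists $\IP$-a.s.\ and is deterministic.
\begin{itemize}
\item[(a)] If $\E[\rho^N]\ge1$ and $\E[\rho^{-N}]\ge1$, then $v=0$.
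\item[(b)] If $\E[\rho^N]<1$, then $G_\omega(\x)=\lim_{y_1\to-\infty}\Eo^\y\int_0^\infty{\bf 1}\{S(t)=\x\}\,dt$ exists $\P$-a.s., and
\begin{equation}\label{speed}
v=\Big(\sum_{\x\in L}\E[G_\omega(\x)]\Big)^{-1},
\end{equation}
with $1/\infty=0$. If moreover $\E[\rho^{-r}]<\infty$, then $v>0$.
\end{itemize}
The remaining case $\E[\rho^{-N}]<1$ is the mirror image of (b). In particular, if $\E[\rho^{-r}]<\infty$, then
\[
v>0\quad\Longleftrightarrow\quad\E[\rho^N]<1 .
\]
\end{theo}

In the setting of \cite{GMPV} this says that $v=0$ exactly when $\kappa\le N$, which proves the conjecture. When $r=0$, the criterion holds with no hypothesis on the law of $\omega_0$. The next result shows that the negative moment cannot be weakened for any other value of $r$.

\begin{theo}\label{theo2}
For all $N\ge3$ and $1\le r\le N$ there is a spider with $N$ legs and recoil $r$ such that, in every i.i.d.\ environment, $v>0$ if and only if $\E[\rho^N]<1$ and $\E[\rho^{-r}]<\infty$. Consequently, for $N\ge3$, all spiders with $N$ legs have positive speed if and only if
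\[
\E[\rho^N]<1\quad\text{and}\quad\E[\rho^{-N}]<\infty .
\]
\end{theo}

For $N=3$ and $r=1$ the spider is $L=\{(0,-1,-1),(0,0,-1),(0,0,0),(0,0,1)\}$, which belongs to the class considered in \cite{GMPV}. If $\omega_0$ is uniform on $(1/2,1)$, its speed is zero although every site pushes to the right. The speed becomes positive when $(0,0,1)$ is deleted from $L$.

Our last result gives the rate of escape and the fluctuations. Assume that, for some $\kappa>0$,
\begin{equation}\label{K}
\P[\rho=1]<1,\qquad \E[\rho^\kappa]=1,\qquad \E[\rho^\kappa\ln^+\rho]<\infty,\qquad \E[\rho^{-r\kappa/N}]<\infty .
\end{equation}
This holds in the setting of \cite{GMPV}. We call the environment \emph{arithmetic} if $\ln\rho$ is concentrated on a discrete subgroup of $\mathbb R$. Below, $\mathcal S_\alpha$ is a nondegenerate $\alpha$-stable variable, totally skewed to the right, whose parameters depend on $L$ and $\P$. It is positive if $\alpha<1$ and centred if $\alpha>1$.

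\begin{theo}\label{theo3}
Assume \eqref{K} and put $\alpha=\kappa/N$. The following hold under $\IP$ as $t\to\infty$.
\begin{itemize}
\item[(a)] If $\alpha<1$, then $S_1(t)/t^\alpha$ is asymptotically tight in $(0,\infty)$. In the non-arithmetic case it converges in law to $\mathcal S_\alpha^{-\alpha}$.
\item[(b)] If $\alpha=1$, then $S_1(t)\ln t/t$ converges in probability to the constant $c_*\in(0,\infty)$ given in \eqref{cstar}. In the non-arithmetic case there is a deterministic $u(t)\sim c_*t/\ln t$ such that $(S_1(t)-u(t))(\ln t)^2/t$ converges in law to $-\mathcal S_1$.
\item[(c)] If $1<\alpha<2$, then in the non-arithmetic case $(S_1(t)-vt)/t^{1/\alpha}$ converges in law to $-\mathcal S_\alpha$.
\item[(d)] If $\alpha=2$, then $(S_1(t)-vt)/\sqrt{t\ln t}$ converges in law to a nondegenerate centred normal variable. If $\alpha>2$, the same holds for $(S_1(t)-vt)/\sqrt t$.
\end{itemize}
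\end{theo}

For $N=1$ this is, in continuous time, the theorem of Kesten, Kozlov and Spitzer \cite{KKS}. For every spider with $r=0$, our moment assumptions are the same as theirs.

Two questions are not settled here. For an individual spider with $\E[\rho^N]<1$ and $\E[\rho^{-r}]=\infty$, formula \eqref{speed} decides whether $v>0$, but we do not reduce it to a moment condition in general. Also, we do not identify the subsequential limit laws in the arithmetic case with $\alpha<2$.

The main observation behind the proofs is that the normalized resistance of $\G$ from a level to $+\infty$ satisfies a scalar recursion $W_0=B_0+\rho_1^NW_1$, in which $W_1$ is independent of $\rho_1$ and $B_0$ is positive and bounded by a local quantity. This replaces both the spectral estimates of \cite{GMPV} and the random matrices of the strip theory. We combine it with several known ideas. The electrical network is that of \cite{GMPV}. The regeneration structure follows Sznitman and Zerner \cite{SZ}, with forced steps as in Comets and Zeitouni \cite{CZ}. The tail of $W_0$ comes from Goldie's implicit renewal argument \cite{Go}. Approximating the time spent in a deep trap by an exponential variable is classical, see \cite{KKS,ESZ,DG}. The passage from finite windows to regeneration cycles is in the spirit of \cite{BJMW,MW}.

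\section{Notations and auxiliary results}

The letters $C$ and $\beta$ stand for positive constants, depending on $L$ and $\P$, which may change from line to line. The constants $K,K_1,K_2,\dots$ keep their values. For electrical networks we refer to \cite[Chapters 2 and 9]{LP}.

The \emph{level} of $\x\in\V$ is $\min_ix_i$. A jump changes it by at most one. Let $\Lambda_k$ be the set of the $|L|$ vertices of level $k$, let $\tau_k$ be the hitting time of $\Lambda_k$, and let $d$ be the largest possible distance between two legs.

For each $\x\in\Lambda_0$ fix a path $\Gamma_\x$ as in Definition~\ref{recoil}. After erasing loops, it is self-avoiding. Taking one of these paths from its last visit to $\Lambda_0$ onwards, we find a vertex $\z\in\Lambda_0$ which is joined to $+\infty$ within the levels $\ge0$. Also join each vertex of $\Lambda_1$ to $\Lambda_0$ by a shortest path. Fix an integer $K>d$ such that the $\Gamma_\x$ stay in the levels $\ge-K$ and these shortest paths keep all legs in $[0,K]$. At other levels we use the shifted paths.

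Define the potential by $V(0)=0$ and $V(k)-V(k-1)=\ln\rho_k$. Put
\[
c_k=e^{-V(k)},\qquad M_k=\rho_k^N,\qquad \hat M_k=1\vee M_k,\qquad \chi_k=\hat M_k\vee\rho_k^{-r},
\]
\[
\bar B_n=\prod_{k=n+1}^{n+K}\hat M_k,\qquad
U_n=\sum_{l\ge n}M_{n+1}\cdots M_l\,\bar B_l,\qquad
Z_n=U_{n+K}\prod_{|k-n|\le K}\chi_k .
\]
The variable $U_n$ depends only on the sites $k>n$. Since $\bar B_n\le U_n$, we have
\begin{equation}\label{Ushift}
U_j\le(n-j+1)\,\hat M_{j+1}\cdots\hat M_n\,U_n\qquad(j\le n).
\end{equation}
If $\E[M_0^s]<1$, then $\E[U_0^s]<\infty$. This follows from subadditivity for $s\le1$ and from Minkowski's inequality for $s>1$.

\subsection{Electrical network of a spider}

Let $\theta_k=c_{k-1}+c_k=(1+\rho_k)c_k$. Then $\theta_k\omega_k=c_k=\theta_{k+1}(1-\omega_{k+1})$, so the spider is reversible with respect to $\pi(\x)=\prod_i\theta_{x_i}$. Suppose that the edge $e$ corresponds to a step to the right of leg $i$ from the configuration $\y$. We call $\y$ the \emph{foot} of $e$, and the level of $\y$ the level of $e$. The resistance of $e$ is
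\begin{equation}\label{Re}
R_e=\Big(c_{y_i}\prod_{j\ne i}\theta_{y_j}\Big)^{-1}\le\prod_{j=1}^Nc_{y_j}^{-1}.
\end{equation}
Thus $R_e\le c_l^{-N}\bar B_l$ whenever all the $y_j$ lie in $[l,l+K]$. In particular,
\begin{equation}\label{sumR}
\sum_{e\text{ of level}\,\ge n}R_e\le Cc_n^{-N}U_n .
\end{equation}

For $n<m$, let $\Res_{n,m}$ be the effective resistance between $\Lambda_n$ and $\Lambda_m$. It increases with $m$ to a limit $\Res_n\in(0,\infty]$. Put
\[
W_n=c_n^N\Res_n .
\]
Only edges with an endpoint of level $>n$ affect $\Res_n$. For such an edge $y_i\ge n$ and $y_j>n$ for $j\neq i$, so $c_n^NR_e$ depends only on the sites $k>n$. Hence $W_n$ is a fixed function of $(\rho_{n+1},\rho_{n+2},\dots)$.

\begin{prop}\label{net}
\begin{itemize}
\item[(a)] Let $\x$ have level at most $n$, and let $m>n$. Per unit of time spent at $\x$, the rate of the excursions from $\x$ that reach $\Lambda_m$ is at most $1/(\pi(\x)\Res_{n,m})$.
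\item[(b)] We have $W_0\ge\Res_{0,1}+M_1W_1$.
\item[(c)] If $U_0<\infty$, then $W_0\le CU_0$ and
\begin{equation}\label{rec}
W_0=B_0+M_1W_1\qquad\text{with}\qquad 0<B_0:=\Res_0-\Res_1\le C\bar B_0 .
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
(a) By path reversal, $\pi(\x)$ times this rate is the sum over $\y\in\Lambda_m$ of $\pi(\y)$ times the rate of the excursions from $\y$ that hit $\x$ before returning to $\Lambda_m$. Such excursions hit $\Lambda_n$. So the sum is at most the effective conductance $1/\Res_{n,m}$.

(b) Shorting $\Lambda_1$ gives $\Res_0\ge\Res_{0,1}+\Res_1$. Moreover $\Res_0=W_0$ and $\Res_1=M_1W_1$.

(c) The path from $\z$ and \eqref{sumR} give $W_0\le CU_0$, and (b) gives $B_0>0$. Consider the unit current flow from $\Lambda_1$ to $+\infty$. Its energy is $\Res_1$, and it is at most $1$ on each edge. It leaves the vertices $\y\in\Lambda_1$ in amounts $a_\y\ge0$ of sum $1$. Bring the amount $a_\y$ from $\Lambda_0$ to $\y$ along the shortest path chosen above. The result is a unit flow from $\Lambda_0$, which is at most $2$ on the edges of these paths and unchanged elsewhere. These edges satisfy $R_e\le\bar B_0$. By Thomson's principle, $\Res_0\le\Res_1+C\bar B_0$.
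\end{proof}

\subsection{Transience and backtracking}\label{sec:trans}

For the rest of this section we assume that $\E[\rho^s]<1$ for some $s>0$, and hence for all smaller $s>0$. Then $U_0<\infty$ a.s., so the spider is transient by \eqref{sumR}. Let $\mathsf L_\y$ be the total time spent at $\y$ divided by $\pi(\y)$, and put $g(\x,\y)=\Eo^\x[\mathsf L_\y]$. We use the following standard facts.
\begin{itemize}
\item The function $g$ is symmetric, and $g(\x,\y)\le g(\x,\x)$.
\item Under $\Po^\x$, the variable $\mathsf L_\x$ is exponential. Its mean $g(\x,\x)$ is the effective resistance from $\x$ to infinity.
\item The quantity $g(\x,\x)+g(\y,\y)-2g(\x,\y)$ is at most the resistance of any path from $\x$ to $\y$.
\end{itemize}

\begin{prop}\label{back}
For $j\ge0$ we have $\E\big[\max_{\x\in\Lambda_j}\Po^\x[\tau_{-1}<\infty]\big]\le Ce^{-\beta j}$. Moreover $S_1(t)\to+\infty$ a.s.
\end{prop}

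\begin{proof}
Let $j\ge K+d$ and $\x\in\Lambda_j$. The probability $\Po^\x[\tau_{-1}<\infty]$ is at most the mean number of jumps made from $\Lambda_0$, which is at most $N\pi(\Lambda_0)g(\x,\x)$. We have $\pi(\Lambda_0)\le Cc_d^N\hat M_0\cdots\hat M_d$. The path $\Gamma_\x$ and \eqref{sumR} give $g(\x,\x)\le Cc_{j-K}^{-N}U_{j-K}$. Therefore
\[
\Po^\x[\tau_{-1}<\infty]\le C\,\hat M_0\cdots\hat M_d\;M_{d+1}\cdots M_{j-K}\;U_{j-K},
\]
where the factors are independent. Choose $s\in(0,1]$ with $\E[M_0^s]<1$, use $p\le p^s$ for $p\in[0,1]$, and take expectations. This proves the estimate. By transience the level tends to $+\infty$ or to $-\infty$, and the shifted estimate excludes $-\infty$.
\end{proof}

Let $\x$ have level at most $n$, and let $\mathcal H$ be a finite connected subgraph of $\G$ containing $\x$ and $\Lambda_n$. Then
\begin{equation}\label{gR}
\Res_n\le g(\x,\x)\le\Res_n+4\sum_{e\in\mathcal H}R_e .
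\end{equation}
The lower bound follows from Proposition~\ref{net}(a), since an excursion that never returns reaches every $\Lambda_m$ with $m>n$. For the upper bound, feed the unit current flow out of $\Lambda_n$ from $\x$ through $\mathcal H$, as in the proof of Proposition~\ref{net}(c).

\subsection{Upper bound on the occupation times}

Let $\ell_n$ be the total time spent in $\Lambda_n$. The recoil enters the proofs only through the following estimate.

\begin{prop}\label{occ}
For $\x\in\Lambda_n$ we have $\pi(\x)g(\x,\x)\le CZ_n$. Hence, for all $\y\in\V$ and $t>0$,
\begin{equation}\label{exptail}
\Po^\y[\ell_n>t]\le|L|\exp\Big\{-\frac{t}{CZ_n}\Big\}.
\end{equation}
\end{prop}

\begin{proof}
We have $g(\x,\x)\le\sum_{e\in\Gamma_\x}R_e$. Let $e\in\Gamma_\x$ have foot $\y$ and level $l\ge n-K$. By \eqref{Re}, $\pi(\x)R_e\le\prod_j\theta_{x_j}/c_{y_j}$. Now
\[
\frac{\theta_a}{c_b}=
\begin{cases}
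(1+\rho_a)\,\rho_{a+1}\cdots\rho_b&\text{if }b\ge a,\\[2pt]
\rho_{b+1}^{-1}\cdots\rho_{a-1}^{-1}\,(1+\rho_a^{-1})&\text{if }b<a.
\end{cases}
\]
So each leg contributes at most one factor per site $k$. This factor is at most $2(1\vee\rho_k)$ if $y_j\ge x_j$, and at most $2(1\vee\rho_k^{-1})$ if $y_j<x_j$. The second case concerns at most $r$ legs. Thus each site $k\in[n-K,n+K]$ contributes at most $2^N\chi_k$, and the sites to the left of this interval contribute no factor.

The sites $k>n+K$ together contribute at most $M_{n+K+1}\cdots M_l\bar B_l$ if $l\ge n+K$, and at most $\bar B_{n+K}$ otherwise. There are at most $N|L|$ edges per level, so summing over $l$ gives $\pi(\x)g(\x,\x)\le CZ_n$. Finally, from any starting point, the time spent at $\x$ is stochastically dominated by an exponential variable of mean $\pi(\x)g(\x,\x)$. This gives \eqref{exptail}.
\end{proof}

\subsection{Regeneration}\label{sec:reg}

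\begin{prop}\label{reg}
On an enlarged probability space there are random integers $0<n_1<n_2<\cdots$ with the following properties under $\IP$.
\begin{itemize}
\item[(a)] The finite sequences $(\ell_k)_{n_j\le k<n_{j+1}}$, $j\ge1$, are i.i.d.\ and independent of $n_1$.
\item[(b)] The variable $n_2-n_1$ has an exponentially bounded tail.
\item[(c)] The level $n_{j+1}$ is first reached after the last visit to the level $n_j-1$.
\end{itemize}
\end{prop}

\begin{proof}
We construct the spider from i.i.d.\ \emph{instructions}. Each consists of a uniformly chosen leg and a uniform variable $\upsilon\in(0,1)$. If the leg stands at $k$, it tries to step to the right when $\upsilon\le\omega_k$ and to the left otherwise. The instructions are executed at the times of an independent Poisson process of rate $N$. Let $\nu_k$ be the number of instructions executed from level $k$. Given $\omega$ and the instructions, the $\ell_k$ are independent gamma variables with shape $\nu_k$ and rate $N$. The $n_j$ will depend only on $\omega$ and the instructions, so it suffices to prove (a) for the $\nu_k$.

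Fix $\delta_0\in(0,1/2)$ with $\P[\delta_0\le\omega_0\le1-\delta_0]>0$, and call $k$ \emph{good} if $\delta_0\le\omega_k\le1-\delta_0$. Join each $\x\in\Lambda_0$ to $\z$ by a path, and let $K_1>d$ exceed all the levels on these paths. Prolong all of them by one and the same path from $\z$ to $\Theta_{K_1}\z$, and call the results $\gamma_\x$. Choose $K_2$ so that the legs stay in $[-K_2,K_2]$ along every $\gamma_\x$.

We say that a string of instructions \emph{forces} a path if it selects the correct legs, with $\upsilon<\delta_0$ for steps to the right and $\upsilon>1-\delta_0$ for steps to the left. On good sites the spider then follows the path, whatever the exact values of $\omega$.

Let $\IP^*$ be the annealed law of the spider started at $\z$, given that the sites $0,\dots,K_2-K_1$ are good. Under $\IP^*$, the trajectory up to $\tau_{-1}$ uses only $(\omega_k)_{k\ge0}$. Proposition~\ref{back} gives
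\begin{equation}\label{star}
\IP^*[\tau_j<\tau_{-1}<\infty]\le Ce^{-\beta j}\qquad\text{and}\qquad\IP^*[\tau_{-1}=\infty]>0 .
\end{equation}
For the second claim, note that $\Po^\z[\tau_j<\tau_{-1}]>0$ for all $j$ and $\omega$, by the choice of $\z$.

We now perform \emph{trials}. A trial starts with a frontier $b$ such that no site beyond $b$ has been visited or inspected. Initially $b=d$.
\begin{enumerate}
\item Inspect consecutive blocks of $2K_2+1$ sites to the right of $b$, revealing only which sites are good, until an entirely good block is found. Let $a$ be its centre, and put $n=a+K_1$.
\item Run the spider until it first reaches level $a$, say at $\Theta_a\x$. Then execute $|\gamma_\x|$ further instructions. If they do not force $\Theta_a\gamma_\x$, the trial fails.
\item Otherwise the spider is at $\Theta_n\z$. The trial fails at the next visit to level $n-1$, and succeeds if there is no such visit.
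\end{enumerate}
After a failure, the new frontier is the largest site visited or inspected so far. Let $n_1$ be the value of $n$ in the successful trial.

Before level $a$ is reached, only the values $\omega_k$ with $k<a+d<n$ are used. So at the start of stage~3, all that is known about the sites $\ge n$ is that $n,\dots,n+K_2-K_1$ are good. Given the history up to that moment, the pair formed by $(\omega_{n+k})_{k\ge0}$ and the remaining instructions therefore has the same law as under $\IP^*$.

By \eqref{star}, it follows that each trial succeeds with conditional probability bounded away from zero. It also follows that, given the previous trials, the advance of the frontier has a uniform exponential tail; in a successful trial we count the advance up to $a+K_2$. The event $\{n_1>j\}$ requires either more than $\eps j$ trials, or a total advance of at least $j-d$ in the first $\eps j$ trials. For small $\eps$ both have exponentially small probability. Hence $n_1$ has an exponential tail.

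Summing over the index of the successful trial, we see that the pair above is independent of the history up to the start of its stage~3, and has the law it has under $\IP^*[\,\cdot\mid\tau_{-1}=\infty]$. Restart the procedure at that moment, with frontier $n_1+K_2-K_1$, to define $n_2$, and so on. Under $\IP^*$, the event that $\tau_{-1}=\infty$ and trial $i$ succeeds is the intersection of two events:
\begin{itemize}
\item trial $i$ reaches stage~3 before level $-1$ is visited, which is determined by the history;
\item level $n-1$ is never visited afterwards.
\end{itemize}
So the same factorization holds under $\IP^*[\,\cdot\mid\tau_{-1}=\infty]$. By induction, the successive histories after the first are i.i.d.\ up to shifts, and independent of the first. Property (b) follows because the conditioning has positive probability, and (c) holds by construction.

Finally, before stage~3 of the $j$th successful trial, the levels $\ge n_j$ are visited only along the common part of the forced path. These visits add to $\nu_k$ a deterministic number, which depends only on $k-n_j$ and vanishes for $k\ge n_{j+1}$. All other visits to $[n_j,n_{j+1})$ belong to the next history. This proves (a).
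\end{proof}

We call $\Cy_j=[n_j,n_{j+1})\cap\Z$ the $j$th \emph{cycle}, and put
\[
X_j=|\Cy_j|,\qquad Y_j=\sum_{k\in\Cy_j}\ell_k,\qquad \lambda=\frac1{\IE[X_1]},\qquad s_j=\sum_{k<n_j}\ell_k .
\]
Let $J(t)=\max\{j:s_j\le t\}$. By (c), $\tau_{n_j}\le s_j\le\tau_{n_{j+1}}$. So, for large $t$, the level at time $t$ lies between $n_{J(t)-1}$ and $n_{J(t)+2}$. Since $J(t)=O(t)$ a.s., (b) and the Borel--Cantelli lemma give
\begin{equation}\label{pos}
S_1(t)=n_{J(t)}+O(\ln t)\qquad\IP\text{-a.s.}
\end{equation}

\section{Case $\E[\rho^N]<1$}

\subsection{Value and positiveness of the speed}

We prove Theorem~\ref{theo1}(b). By \eqref{pos} and the strong law of large numbers, $v$ exists and equals $\IE[X_1]/\IE[Y_1]$, also when $\IE[Y_1]=\infty$.

We first show that the law of $S(\tau_0)$ under $\Po^\y$ converges to some $\mu_\omega$ as $y_1\to-\infty$. Fix $\x\in\Lambda_0$ and put $\psi(\y)=\Po^\y[S(\tau_0)=\x]$. For $a\le0$, the values of $\psi$ at levels $\le a$ are averages of its values on $\Lambda_a$. Suppose that the block $[a-K_2,a+K_2]$ is good and lies to the left of $0$. From any vertex of $\Lambda_a$, the spider follows the forced path to the single vertex $\Theta_{a+K_1}\z$ with probability at least some constant $\eps>0$. So the oscillation of $\psi$ on $\Lambda_a$ is at most $1-\eps$ times its oscillation on $\Lambda_{a+K_2+1}$. There are a.s.\ infinitely many disjoint such blocks, and the convergence follows.

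Consequently $G_\omega(\x)$ exists for $\x\in\Lambda_0$, and by shifting for all $\x\in\V$. For $A>0$, translation invariance gives $\IE[\ell_k\wedge A]\to\E\,\Eo^{\mu_\omega}[\ell_0\wedge A]$ as $k\to\infty$. By Proposition~\ref{reg}, the law of large numbers and bounded convergence,
\[
\lambda\,\IE\Big[\sum_{k\in\Cy_1}\ell_k\wedge A\Big]=\lim_{n\to\infty}\frac1n\sum_{k=1}^n\IE[\ell_k\wedge A]=\E\,\Eo^{\mu_\omega}[\ell_0\wedge A].
\]
Letting $A\to\infty$, we get $1/v=\sum_{\x\in\Lambda_0}\E[G_\omega(\x)]$. This is \eqref{speed}, because $\Lambda_0$ and $L$ both contain exactly one vertex of each orbit of the shift.

By Proposition~\ref{occ}, $G_\omega(\x)\le\pi(\x)g(\x,\x)\le CZ_0$ for $\x\in\Lambda_0$. Therefore
\[
\frac1v\le C\,\E[\chi_0]^{2K+1}\,\frac{\E[\bar B_0]}{1-\E[\rho^N]},
\]
which is finite if $\E[\rho^{-r}]<\infty$. \qed

\subsection{Spiders with a dead end}\label{sec:dead}

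We now construct the spiders of Theorem~\ref{theo2}. Let $n=N-2\ge1$. We use only configurations with $x_3\ge\dots\ge x_N\ge x_3-1$. The map $\x\mapsto(x_1,x_2,s)$, where $s=x_3+\dots+x_N$, is a graph isomorphism from this set onto $\Z^3$. In these coordinates $\Theta_1$ adds $(1,1,n)$. The \emph{backbone} is the union of all shifts of the path
\[
(0,0,0),\ (1,0,0),\ (1,1,0),\ (1,1,1),\ \dots,\ (1,1,n).
\]
The \emph{branch} is the path
\begin{gather*}
(0,0,0),\ (0,0,1),\ \dots,\ (0,0,n+1),\\
(0,-1,n+1),\ (1,-1,n+1),\ \dots,\ (4,-1,n+1),\\
(4,-1,n),\ (4,0,n),\ (4,1,n).
\end{gather*}
Along the branch, the number of legs at positive sites increases from $0$ to $N$. Cut the branch at the first vertex $\w$ where this number equals $r$. Let $\V$ consist of the backbone and all shifts of the cut branch.

We check that $\G$ has no edges besides those of these paths. Label the orbits of the shift by $(p,q)=(x_1-x_2,\,s-nx_2)$. Two orbits are adjacent exactly when their labels differ by $\pm(0,1)$, $\pm(1,0)$ or $\pm(1,n)$. The backbone and the uncut branch have the following labels:
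\[
\begin{array}{c|cccccc}
p&0&1&2&3&4&5\\\hline
q&\ -n,\dots,n+1\ &\ 0,\ 2n+1\ &\ 2n+1\ &\ 0,\ 2n+1\ &\ n,\ 2n+1\ &\ 2n,\ 2n+1
\end{array}
\]
The only adjacencies among them are those along the cycle $(0,0),(1,0),(0,-n),\dots,(0,0)$, which is the backbone, and along the path
\[
(0,0),\dots,(0,n+1),(1,2n+1),\dots,(5,2n+1),(5,2n),(4,n),(3,0),
\]
which is the branch. So $\G$ is a bi-infinite path with a finite path hanging from each vertex $\Theta_k\mathbf 0$.

The recoil is at least $r$, because every path from $\w$ to infinity passes through $\mathbf 0$. For the opposite bound, start anywhere on the cut branch, return to $\mathbf 0$, and follow the backbone, all of whose steps are to the right. If $r\le n$, only $r$ legs move on the way back. If $r=n+1$, the second leg never steps to the left. If $r=N$, there is nothing to check. So the recoil equals $r$.

Suppose that $\E[\rho^N]<1$ and $\E[\rho^{-r}]=\infty$. For $\y$ outside the branch, $g(\y,\cdot)$ is harmonic, and therefore constant, along the branch. A spider coming from the far left must visit $\mathbf 0$, so $G_\omega(\mathbf 0)\ge1/N$. Hence
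\[
G_\omega(\w)=\frac{\pi(\w)}{\pi(\mathbf 0)}\,G_\omega(\mathbf 0)\ge\frac1N\prod_{i:\,w_i\ge1}\frac{c_{w_i}}{\theta_0}\prod_{i:\,w_i\le0}\frac{\theta_{w_i}}{\theta_0}.
\]
The right-hand side is $\rho_1^{-r}$ times a positive variable independent of $\rho_1$. Its mean is infinite, so $v=0$ by \eqref{speed}. The other assertions of Theorem~\ref{theo2} follow from Theorem~\ref{theo1}, whose proof we now complete.

\section{Case $\E[\rho^N]\ge1$}

In this section we assume only that $\E[M_0]\ge1$, and we show that $\limsup_{t\to\infty}S_1(t)/t\le0$ a.s.

Since $W_1$ is independent of $M_1$ and has the law of $W_0$, Proposition~\ref{net}(b) gives
\[
\E[W_0]\ge\E[\Res_{0,1}]+\E[M_0]\,\E[W_0].
\]
As $\Res_{0,1}>0$, this forces $\E[W_0]=\infty$. Put $\underline\pi_k=\min_{\x\in\Lambda_k}\pi(\x)$. We have $\Res_0\ge\Res_d=c_d^{-N}W_d$, and $W_d$ is independent of the positive variable $\underline\pi_0c_d^{-N}$. Hence
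\begin{equation}\label{infinite}
\E[\underline\pi_0\Res_0]=\infty .
\end{equation}

Fix $m\ge1$ and put $H_k=\underline\pi_k\Res_{k,k+m}$. This sequence is stationary and ergodic. For $k\ge1$, let $\zeta_k$ be the time spent at the vertex $S(\tau_k)$ before $\tau_{k+m}$, with the convention that $\zeta_k=\infty$ if $\tau_{k+m}=\infty$. The vertices $S(\tau_k)$ are distinct, so
\[
\tau_{n+m}\ge\zeta_1+\dots+\zeta_n .
\]
By Proposition~\ref{net}(a), given $\omega$ and the past at $\tau_k$, the variable $\zeta_k$ stochastically dominates an exponential variable of mean $H_k$. Indeed, an excursion that neither returns nor reaches $\Lambda_{k+m}$ can only make $\zeta_k$ infinite. So, for $A>0$, the conditional mean of $\zeta_k\wedge A$ is at least $H_k(1-e^{-A/H_k})$.

The variable $\zeta_k$ is determined at time $\tau_{k+m}$. Apply the strong law for bounded martingale differences along each residue class modulo $m$, and then the ergodic theorem. This gives
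\[
\liminf_{n\to\infty}\frac{\tau_n}n\ge\E\big[H_0(1-e^{-A/H_0})\big]\qquad\IP\text{-a.s.}
\]
Let $A\to\infty$ and then $m\to\infty$. By monotone convergence and \eqref{infinite}, $\tau_n/n\to\infty$ a.s. Hence $\limsup S_1(t)/t\le0$.

The reflection $k\mapsto-k$ turns the spider into another spider and exchanges the laws of $\rho$ and $1/\rho$. So $\E[\rho^{-N}]\ge1$ implies $\liminf S_1(t)/t\ge0$. This proves Theorem~\ref{theo1}(a) and completes the proofs of Theorems~\ref{theo1} and~\ref{theo2}. \qed

\section{Limit laws}

Assume \eqref{K}. Then $\E[M_0^\alpha]=1$ and $\E[\chi_0^\alpha]<\infty$. By strict convexity, $\E[M_0^s]<1$ for $0<s<\alpha$, and
\[
\mu:=\E[M_0^\alpha\ln M_0]\in(0,\infty).
\]
In particular, all of Section~2 applies. Our task is to find the tail of $Y_1$.

We treat the arithmetic and non-arithmetic cases together. In the arithmetic case, let $h\Z$ be the group generated by the support of $\ln M_0$, and call a function $\varphi$ on $(0,\infty)$ \emph{log-periodic} if it is continuous and $\varphi(e^ht)=\varphi(t)$. In the non-arithmetic case, let this word mean constant. Call $\Phi$ \emph{regular} if $\Phi(t)-\varphi(t)\to0$ as $t\to\infty$ for some log-periodic $\varphi$, and then put
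\[
\langle\Phi\rangle=\lim_{T\to\infty}\frac1{\ln T}\int_1^T\Phi(t)\,\frac{dt}t .
\]
Suppose that the $\Phi_m$ are regular and $\limsup_t|\Phi(t)-\Phi_m(t)|\to0$ as $m\to\infty$. Then their log-periodic parts converge uniformly, so $\Phi$ is regular and $\langle\Phi_m\rangle\to\langle\Phi\rangle$.

Throughout, $f:[0,\infty)\to[0,1]$ is an arbitrary nondecreasing $C^1$ function that vanishes on some interval $[0,\eps]$, $\eps>0$, and equals $1$ near infinity. Put $I(f)=\int f'(y)y^{-\alpha}dy$. Constants may depend on $f$. We denote by $\xi$ a standard exponential variable independent of $\omega$.

\subsection{Tail of the resistance}

\begin{prop}\label{goldie}
For all $t>0$, the probabilities $\P[U_0>t]$ and $\P[Z_0>t]$ are at most $Ct^{-\alpha}$. The function $\Phi_W(t)=t^\alpha\E[f(W_0/t)]$ is bounded and regular, and $\langle\Phi_W\rangle=K_3I(f)$, where
\[
K_3=\frac{\E[W_0^\alpha-(M_1W_1)^\alpha]}{\alpha\mu}\in(0,\infty).
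\]
\end{prop}

\begin{proof}
We follow Goldie's argument \cite{Go}. Let $Q_n$ be either $W_n$ or $U_n$. In both cases $Q_0\le CU_0$ and $0<Q_0-M_1Q_1\le C\bar B_0$, by \eqref{rec} or by the definition of $U_0$. We claim that
\[
0<\E[Q_0^\alpha-(M_1Q_1)^\alpha]<\infty .
\]
For $\alpha\le1$ the expectation is at most $C\E[\bar B_0^\alpha]$. For $\alpha>1$, the mean value theorem and \eqref{Ushift} bound it by $C\E[\bar B_0U_0^{\alpha-1}]\le C\E[\bar B_0^\alpha]\,\E[U_K^{\alpha-1}]<\infty$. Put
\begin{align*}
F_0(u)&=e^{\alpha u}\,\P[M_1Q_1\le e^u<Q_0],\\
F(u)&=e^{\alpha u}\,\E\big[f(e^{-u}Q_0)-f(e^{-u}M_1Q_1)\big]=\int f'(y)y^{-\alpha}F_0(u+\ln y)\,dy .
\end{align*}
Then $\int F_0=\E[Q_0^\alpha-(M_1Q_1)^\alpha]/\alpha$. The function $F$ is the convolution of $F_0$ with a continuous compactly supported function. So it is continuous and directly Riemann integrable, and $\int F=I(f)\int F_0$.

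Let $\Pi_n=M_1\cdots M_n$. It is independent of $(Q_n,M_{n+1}Q_{n+1})$, and $\Pi_nQ_n\to0$ in probability. Telescoping gives
\[
e^{\alpha u}\,\E[f(e^{-u}Q_0)]=\sum_{n\ge0}\E\big[\Pi_n^\alpha\,F(u-\ln\Pi_n)\big].
\]
Under the weights $\Pi_n^\alpha$, the sequence $\ln\Pi_n$ is a random walk with mean step $\mu$. We apply the key renewal theorem on the line \cite[XI.1 and XI.9]{F}. It says that the sum is bounded in $u$, and that as $u\to\infty$ it equals $\mu^{-1}\int F+o(1)$ in the non-arithmetic case and $h\mu^{-1}\sum_{j\in\Z}F(u+jh)+o(1)$ in the arithmetic case. This proves the claims on $W_0$ and $U_0$. The claim on $Z_0$ follows by conditioning on $\prod_{|k|\le K}\chi_k$, which is independent of $U_K$.
\end{proof}

\subsection{Time spent in a finite window}

For $m\ge1$, put $A_m=c_{m+K}^{-N}\sum_{k=1}^m\pi(\Lambda_k)$ and $\Phi_m(t)=t^\alpha\,\IE[f(\xi A_mW_{m+K}/t)]$.

\begin{prop}\label{window}
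The function $\Phi_m$ is regular, $\liminf_{t\to\infty}\Phi_m(t)>0$, and
\[
\langle\Phi_m\rangle=\Gamma(1+\alpha)\,\E[A_m^\alpha]\,K_3I(f).
\]
Moreover, uniformly in $k\ge0$,
\[
t^\alpha\,\IE\Big[f\Big(\frac{\ell_{k+1}+\dots+\ell_{k+m}}t\Big)\Big]-\Phi_m(t)\longrightarrow0\qquad(t\to\infty).
\]
\end{prop}

\begin{proof}
In this proof constants may depend on $m$. Put $n=m+K$, $\mathfrak F=\sigma(\omega_k:k\le n)$ and $P=\prod_{k=1-K}^n\chi_k$. The variables $P$ and $A_m\le CP$ are $\mathfrak F$-measurable, and $\E[P^\alpha]<\infty$. The variables $W_n\le CU_n$ are independent of $\mathfrak F$. So
\[
\Phi_m(t)=\IE\big[(\xi A_m)^\alpha\,\Phi_W\big(t/(\xi A_m)\big)\big].
\]
Regularity and the value of $\langle\Phi_m\rangle$ follow from Proposition~\ref{goldie} by dominated convergence. The log-periodic part of $\Phi_m$ is strictly positive because $\xi$ has full support.

By translation invariance and the strong Markov property, it remains to prove that $t^\alpha\E[D_t]\to0$, where
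\[
D_t=\max_{\x\in\Lambda_1}\Big|\Eo^\x\Big[f\Big(\frac{\ell_1+\dots+\ell_m}t\Big)\Big]-\int_0^\infty f\Big(\frac{sA_mW_n}t\Big)e^{-s}ds\Big| .
\]
By \eqref{Ushift}, $Z_k\le CPU_n$ for $1\le k\le m$. So \eqref{exptail} gives
\begin{equation}\label{D1}
D_t\le C\exp\{-t/(CPU_n)\}.
\end{equation}
For $a>0$ we have $\E[e^{-t/(aU_n)}]=\IP[a\xi U_n>t]\le Ca^\alpha t^{-\alpha}$. Hence $t^\alpha\E[D_t\mid\mathfrak F]\le CP^\alpha$. By dominated convergence, it suffices to show that $t^\alpha\E[D_t\mid\mathfrak F]\to0$ a.s.

Fix a finite connected subgraph $\mathcal H$ containing $\Lambda_1,\dots,\Lambda_n$, and let $\Delta=4c_n^N\sum_{e\in\mathcal H}R_e$. By \eqref{Re}, $\Delta$ is at most a finite $\mathfrak F$-measurable variable times $\hat M_{n+1}\cdots\hat M_{n'}$, for some fixed $n'$. Thus $\E[\Delta^\alpha\mid\mathfrak F]<\infty$ a.s.

Let $\x,\y\in\Lambda_1\cup\dots\cup\Lambda_m$. The Markov property gives Kac's formula $\Eo^\x[\mathsf L_\y\mathsf L_{\y'}]=(g(\x,\y)+g(\x,\y'))\,g(\y,\y')$. Therefore
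\begin{align*}
\Eo^\x[(\mathsf L_\x-\mathsf L_\y)^2]
&=2g(\x,\x)\big(g(\x,\x)-g(\x,\y)\big)+2g(\x,\y)\big(g(\y,\y)-g(\x,\y)\big)\\
&\le2g(\x,\x)\,c_n^{-N}\Delta .
\end{align*}
By \eqref{gR}, $W_n\le c_n^Ng(\x,\x)\le W_n+\Delta$. Under $\Po^\x$ the variable $\xi'=\mathsf L_\x/g(\x,\x)$ is standard exponential, and we obtain
\[
\Eo^\x\big|c_n^N\mathsf L_\y-\xi'W_n\big|\le\Delta+\sqrt{2\Delta(W_n+\Delta)} .
\]
Multiplying by $c_n^{-N}\pi(\y)$ and summing over $\y$, we get
\begin{equation}\label{D2}
D_t\le CA_m\big(\Delta+\sqrt{\Delta(U_n+\Delta)}\big)/t .
\end{equation}

Fix $\eta,\delta\in(0,1)$, and split $t^\alpha\E[D_t\mid\mathfrak F]$ over four events.
\begin{itemize}
\item The event $\{U_n\le\eta t\}$ contributes at most $CP^\alpha e^{-1/(CP\eta)}$. To see this, write the exponential in \eqref{D1} as a product of two equal factors.
\item The event $\{U_n>t/\eta\}$ contributes at most $C\eta^\alpha$.
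\item The event $\{\Delta>\delta t\}$ contributes $o(1)$ as $t\to\infty$.
\item The complement of these three has conditional probability at most $C(\eta t)^{-\alpha}$. By \eqref{D2}, it contributes at most $CA_m\eta^{-\alpha}\sqrt{\delta/\eta}$.
\end{itemize}
Let $t\to\infty$, then $\delta\to0$, then $\eta\to0$.
\end{proof}

\subsection{Upper bound for two distant levels}

\begin{prop}\label{two}
For all $k\ge1$, $i\ge0$ and $t>0$,
\[
\IP[\ell_k\wedge\ell_{k+i}>t,\ k\text{ and }k+i\text{ lie in the same cycle}]\le Ce^{-\beta i}t^{-\alpha}.
\]
\end{prop}

\begin{proof}
We first show that, for all $t>0$,
\begin{equation}\label{ZZ}
\P[Z_0\wedge Z_i>t]\le C\big(e^{-\beta i}t^{-\alpha}+t^{-2\alpha}\big).
\end{equation}
For $i\le3K$ this follows from Proposition~\ref{goldie}. For $i>3K$, put $j=i-2K$ and cut the series $U_K$ at the index $j$:
\[
Z_0=Z'+Z''U_j,\qquad Z''=M_{K+1}\cdots M_j\prod_{|l|\le K}\chi_l .
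\]
The variable $Z'\le Z_0$ depends only on the sites $<i-K$, so it is independent of $Z_i$. Thus $\P[Z'>t/2,\,Z_i>t]\le Ct^{-2\alpha}$. The variable $Z''$ is independent of $(U_j,Z_i)$, so
\begin{align*}
\P[Z''U_j>t/2,\ Z_i>t]&\le\P\big[(Z''\wedge1)(U_j\vee Z_i)>t/2\big]\\
&\le Ct^{-\alpha}\,\E[(Z''\wedge1)^\alpha]\le Ct^{-\alpha}\,\E[(Z'')^{\alpha/2}]\le Ce^{-\beta i}t^{-\alpha}.
\end{align*}
This proves \eqref{ZZ}.

By \eqref{exptail}, $\IP[\ell_k\wedge\ell_{k+i}>t]\le|L|\,\IP[C\xi(Z_0\wedge Z_i)>t]$. Conditioning on $\xi$, we see that this probability also obeys the bound \eqref{ZZ}. On the other hand, summing over the possible left ends of the cycle, the probability that $k$ and $k+i$ lie in the same cycle is at most $\sum_{l\ge i}\IP[X_1>l]\le Ce^{-\beta i}$. We conclude with the inequality $\min(a+b,c)\le a+\sqrt{bc}$.
\end{proof}

Let $k^*$ maximize $\ell_k$ over $\Cy_1$. For an integer $q\ge0$, put
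\[
\Nb_q(t)=\#\Big\{k\in\Cy_1:\ |k-k^*|\ge q,\ \ \ell_k>\frac t{4(1+(k-k^*)^2)}\Big\}.
\]
Since $\sum_{i\in\Z}(1+i^2)^{-1}<4$, we have the following property.
\begin{itemize}
\item[($*$)] Every subset of $\{k\in\Cy_1:|k-k^*|\ge q\}$ on which the $\ell_k$ sum to more than $t$ contains a level counted in $\Nb_q(t)$.
\end{itemize}
By the law of large numbers, Fatou's lemma and Proposition~\ref{two}, the mean number of pairs $k,k+i\in\Cy_1$ with $\ell_k\wedge\ell_{k+i}>t$ is at most $Ce^{-\beta|i|}t^{-\alpha}$, for each $i\in\Z$. Applying this to the pairs $(k^*,k)$, we get
\begin{equation}\label{Nq}
\IE[\Nb_q(t)]\le\eta_q\,t^{-\alpha},\qquad\text{where }\ \eta_q=C\sum_{|i|\ge q}(1+i^2)^\alpha e^{-\beta|i|}\xrightarrow[q\to\infty]{}0 .
\end{equation}

\subsection{Tail of the time spent in a cycle}

\begin{prop}\label{tail}
For large $t$ we have $C^{-1}t^{-\alpha}\le\IP[Y_1>t]\le Ct^{-\alpha}$. The limit
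\[
K_4=\Gamma(1+\alpha)K_3\lim_{m\to\infty}\frac{\E[A_m^\alpha]}m
\]
exists in $(0,\infty)$, and
\begin{equation}\label{trunc}
\IE[(Y_1\wedge t)^\alpha]\sim\frac{\alpha K_4}\lambda\ln t\qquad(t\to\infty).
\end{equation}
In the non-arithmetic case, $\IP[Y_1>t]\sim(K_4/\lambda)\,t^{-\alpha}$.
\end{prop}

\begin{proof}
By ($*$) and \eqref{Nq} with $q=0$, we have $\IP[Y_1>t]\le\eta_0t^{-\alpha}$ for all $t>0$. Fix $m$, and call the sets $\{k+1,\dots,k+m\}$ \emph{windows}. Put
\[
w_{j,k}=\sum_{i\in\Cy_j,\ k<i\le k+m}\ell_i,\qquad
\Psi_m(t)=t^\alpha\,\IE\sum_{k\in\Z}f(w_{1,k}/t),\qquad
\Phi_Y(t)=t^\alpha\,\IE[f(Y_1/t)].
\]
We compare $\Psi_m$ first with $\Phi_m$ and then with $\Phi_Y$. Recall that $f=0$ on $[0,\eps]$, and let $0<\delta<\eps$.

\emph{Step 1.} By the law of large numbers and bounded convergence,
\[
\lambda\Psi_m(t)=t^\alpha\lim_{n\to\infty}\frac1n\sum_{k=1}^n\IE\sum_jf(w_{j,k}/t).
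\]
The terms with $k<n_1$ do not affect the limit. For $k\ge n_1$, let $\sigma_k=\sum_jw_{j,k}=\ell_{k+1}+\dots+\ell_{k+m}$. The difference $|\sum_jf(w_{j,k}/t)-f(\sigma_k/t)|$ is always at most $m$. If at most one cycle meeting the window has $Y_j>\delta t$, the difference is at most $Cm\delta\,{\bf 1}\{\sigma_k>\eps t\}$. By \eqref{exptail} and Proposition~\ref{goldie}, $\IP[\sigma_k>\eps t]\le Cm^{1+\alpha}t^{-\alpha}$.

Two cycles $j<j'$ meet a common window only if $j'-j<m$, and they meet at most $m$ common windows. By independence, the mean number of $k\le n$ whose window meets two cycles with $Y_j>\delta t$ is therefore at most $(n+m)m^2\,\IP[Y_1>\delta t]^2$. The square of this probability is $O(t^{-2\alpha})$. Using Proposition~\ref{window}, and letting $t\to\infty$ and then $\delta\to0$, we obtain
\begin{equation}\label{step1}
\lambda\Psi_m(t)-\Phi_m(t)\longrightarrow0\qquad(t\to\infty).
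\end{equation}

\emph{Step 2.} Let $q\ge1$ and $m\ge2q$, and call $\{k:|k-k^*|<q\}$ the \emph{core}. At least $m-2q$ windows contain the core, and at most $m+2q$ meet it. By ($*$), at most $m\Nb_q(\delta t)$ windows miss the core and have $f(w_{1,k}/t)\ne0$. Hence
\begin{equation}\label{upper}
\sum_kf(w_{1,k}/t)\le(m+2q)f(Y_1/t)+m\,\Nb_q(\delta t).
\end{equation}
If $\Nb_q(\delta t)=0$, then by ($*$) every window containing the core has $w_{1,k}\ge Y_1-\delta t$. So in all cases
\[
\Big|\frac1m\sum_kf(w_{1,k}/t)-f(Y_1/t)\Big|\le\Big(\frac{2q}m+C\delta\Big){\bf 1}\{Y_1>\eps t\}+\Nb_q(\delta t).
\]
By \eqref{Nq},
\[
\sup_t|\Psi_m(t)/m-\Phi_Y(t)|\le C(q/m+\delta)+\eta_q\delta^{-\alpha},
\]
with $C$ independent of $m$, $q$ and $\delta$. Choosing $\delta$ small, then $q$ large, then $m$ large, we see that $\Psi_m/m\to\Phi_Y$ uniformly. By \eqref{step1} and Proposition~\ref{window}, $\Phi_Y$ is regular, the limit $K_4$ exists and is finite, and
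\begin{equation}\label{meanY}
\langle\Phi_Y\rangle=\frac{K_4}\lambda\,I(f).
\end{equation}

\emph{Step 3.} Inequality \eqref{upper} does not require $m\ge2q$. For $m=1$ it gives $\Psi_1\le(1+2q)\Phi_Y+\eta_q\delta^{-\alpha}$. By \eqref{step1} and Proposition~\ref{window}, $\liminf\Psi_1>0$. Taking $q$ large, we get $\liminf\Phi_Y>0$. This gives the lower bound on the tail, and $K_4>0$.

In the non-arithmetic case, \eqref{meanY} says that $\Phi_Y(t)\to K_4I(f)/\lambda$ for every $f$. Approximating ${\bf 1}_{(1,\infty)}$ from above and below gives the asymptotics of the tail. In both cases, Fubini's theorem and the upper bound on the tail give
\begin{align*}
\int_1^T\Phi_Y(t)\frac{dt}t&=\int f'(y)y^{-\alpha}\int_y^{Ty}s^{\alpha-1}\IP[Y_1>s]\,ds\,dy\\
&=\frac{I(f)}\alpha\,\IE[(Y_1\wedge T)^\alpha]+O(1).
\end{align*}
Together with \eqref{meanY}, this proves \eqref{trunc}.
\end{proof}

\subsection{Proof of Theorem~\ref{theo3}}

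Recall that $n_j=n_1+\sum_{i<j}X_i$ and $s_j=s_1+\sum_{i<j}Y_i$, where the pairs $(X_i,Y_i)$ are i.i.d., and that $\{J(t)\ge j\}=\{s_j\le t\}$. By \eqref{pos}, $S_1(t)\sim J(t)/\lambda$ a.s. It remains to apply the classical limit theorems for i.i.d.\ sums \cite[XVII.5]{F}.

\emph{Case $\alpha<1$.} By Proposition~\ref{tail}, for fixed $A>1$ and large $j$,
\[
\IP\Big[\max_{i\le j}Y_i\le j^{1/\alpha}/A\Big]\le e^{-A^\alpha/C},\qquad
\IP\Big[\sum_{i\le j}Y_i\ge Aj^{1/\alpha}\Big]\le\frac{j\,\IE[Y_1\wedge Aj^{1/\alpha}]}{Aj^{1/\alpha}}\le\frac C{A^{\alpha}}.
\]
So $s_j/j^{1/\alpha}$, and hence $J(t)/t^\alpha$, is asymptotically tight in $(0,\infty)$. In the non-arithmetic case, $s_j/j^{1/\alpha}$ converges in law to a positive stable variable $\mathcal S$. Then $J(t)/t^\alpha$ converges in law to $\mathcal S^{-\alpha}$.

\emph{Case $\alpha=1$.} Put $b=K_4/\lambda$ and $\mathsf m(x)=\IE[Y_1\wedge x]$. By \eqref{trunc}, $\mathsf m(x)\sim b\ln x$. Truncating $Y_1,\dots,Y_j$ at $j\ln j$ changes their sum with probability $O(1/\ln j)$, and the truncated sum has variance $O(j^2\ln j)$. Hence $s_j/(j\ln j)\to b$ in probability, and so $S_1(t)\ln t/t\to1/K_4$ in probability.

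Since $\E[M_0]=1$, we have $\E[A_m]=m\,\E[c_d^{-N}\pi(\Lambda_0)]$. Also $K_3=\E[B_0]/\mu$. Therefore
\begin{equation}\label{cstar}
c_*=\frac1{K_4}=\frac{N\,\E[\rho^N\ln\rho]}{\E[c_d^{-N}\pi(\Lambda_0)]\;\E[\Res_0-\Res_1]} .
\end{equation}

In the non-arithmetic case, $(s_j-j\mathsf m(j))/j$ converges in law to a $1$-stable variable $\mathcal S$, totally skewed to the right. Define $j(t)$ by $j(t)\mathsf m(j(t))=t$, so that $j(t)\sim t/(b\ln t)$. The derivative of $x\mathsf m(x)$ is asymptotic to $b\ln x$. So for $y\in\mathbb R$ and $j=\lceil j(t)+yt/(\ln t)^2\rceil$ we have $(t-j\mathsf m(j))/j\to-b^2y$. It follows that $\IP[J(t)\ge j]\to\IP[\mathcal S\le-b^2y]$. Since $n_j-j/\lambda=O(j^{2/3})$ a.s., \eqref{pos} gives the claim with $u(t)=j(t)/\lambda$.

\emph{Case $\alpha>1$.} Now $\IE[Y_1]<\infty$ and $v=\IE[X_1]/\IE[Y_1]>0$. By renewal theory, $t-s_{J(t)}$ is tight. So, by \eqref{pos},
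\[
S_1(t)-vt=\sum_{i<J(t)}(X_i-vY_i)+O(\ln t)\qquad\text{in probability.}
\]
The summands are i.i.d.\ and centred, and $X_1$ has an exponential tail. Proposition~\ref{tail} gives three regimes.
\begin{itemize}
\item If $1<\alpha<2$, then in the non-arithmetic case their left tail is asymptotic to a positive multiple of $t^{-\alpha}$, and their right tail is exponentially small.
\item If $\alpha=2$, their second moment truncated at $t$ is asymptotic to a positive multiple of $\ln t$, by \eqref{trunc}.
\item If $\alpha>2$, their variance is finite. It is positive, because given $\omega$ and the instructions, $X_1$ is constant and $Y_1$ has a gamma law.
\end{itemize}
The partial sum processes, normalized by $j^{1/\alpha}$, $\sqrt{j\ln j}$ and $\sqrt j$ respectively, thus converge in the Skorokhod $J_1$ topology \cite{Sk}. The limit is a centred spectrally negative stable process in the first regime and a Brownian motion in the other two. It is a.s.\ continuous at any fixed time, and $J(t)/t\to1/\IE[Y_1]$ a.s. Evaluating at the index $J(t)$ gives (c) and (d). \qed

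\begin{rem}
For $N=1$ we have $\Res_0-\Res_1=1$, and \eqref{cstar} gives $c_*=\E[\rho\ln\rho]/2$. For the linked pair of the introduction, $L=\{(0,0),(0,1)\}$, the graph $\G$ is a path, and
\[
\Res_0-\Res_1=\frac1{c_0\theta_1}+\frac1{c_1\theta_1}=\rho_1 .
\]
In the critical case $\E[\rho^2]=1$ we therefore get
\[
c_*=\frac{2\,\E[\rho^2\ln\rho]}{\E[\rho]\,(1+\E[\rho])\,(3+\E[\rho])}.
\]
\end{rem}

\end{document}
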